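\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\cM}{\check{\mathcal{M}}}
\newcommand{\hM}{\hat{\mathcal{M}}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\KU}{\mathsf{KU}}
\newcommand{\ku}{\mathsf{ku}}
\newcommand{\tG}{\widetilde{\Gamma}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

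\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rmk}[definition]{Remark}
\newtheorem{situation}[definition]{Situation}
\newtheorem{construction}[definition]{Construction}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\begin{document}

\title{Complex $K$-theory and torsion of moduli spaces of Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the equivalence, stated by Groechenig and Shen, between complex
$K$-theory of the moduli space of ``$\SL_n$''-Higgs bundles and twisted complex $K$-theory of
the orbifold of $\PGL_n$-Higgs bundles, in degrees coprime to $n$. The proof is a dimension
count and works over the integers. We also show that the vanishing of torsion asserted by these
authors, on which their argument rests, is false: classes of order $n$ occur for every
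$n\geq 3$ and every curve of genus at least $3$. We prove that torsion does vanish in rank two
and at all primes not dividing $n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a connected smooth projective complex curve of genus $g$, with canonical bundle $K$
and Jacobian $J$. Choose $n\geq 2$ and line bundles $L$, $L'$ whose degrees $d$, $e$ are coprime
to $n$. We write $\cM$ and $\cM'$ for the moduli spaces of stable trace-free Higgs bundles of
rank $n$ with determinant $L$, respectively $L'$. The group $\Gamma=J[n]$ acts on both, and
$$\hM=[\cM'/\Gamma]$$
is the orbifold of $\PGL_n$-Higgs bundles of degree $e$. It carries the gerbe $\alpha$ of
Hausel--Thaddeus \cite{HT}. Topologically, this is the $d$-th power of the gerbe of liftings of
the universal projective bundle at a point of $X$. Cohomology and $K$-theory always refer to the
analytic topology.

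The main theorem of Groechenig--Shen \cite[Theorem 1.1]{GS} has three parts. The first is an
equivalence of spectra $\KU(\cM)\simeq\KU(\hM,\alpha)$. The second and third say that the groups
\begin{equation}\label{eqn:groups}
H^*(\cM,\Zb),\qquad \KU^*(\cM),\qquad \KU^*(\hM,\alpha)
\end{equation}
are torsion-free, and they are used to prove the first. \emph{The second and third parts are
false in general, so the theorem cannot be proved as stated.} We prove the first part in full,
independently of the other two, and we correct those.

\begin{theorem}\label{main}
\begin{itemize}
\item[(a)] There is an equivalence of spectra $\KU(\cM)\simeq\KU(\hM,\alpha)$. It is the
composition of a Fourier--Mukai transform and two Thom isomorphisms.
\item[(b)] The groups \eqref{eqn:groups} have no $p$-torsion for primes $p\nmid n$. For $n=2$
they are torsion-free.
\item[(c)] If $n\geq 3$, $g\geq 3$ and $d\equiv\pm1 \pmod n$, then each of the groups
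\eqref{eqn:groups} contains an element of order $n$.
\end{itemize}
\end{theorem}

According to \cite{GS}, the statement about $H^*(\cM,\Zb)$ for $n=2$ is due to Baird. We make no
claim about torsion at primes dividing $n$ in the cases not covered by (b) and (c).

\begin{rmk}
The torsion in (c) lives on an \'etale cover of $X\times X^{(2)}$ which is a component of the
$\Cb^\times$-fixed locus of $\cM$. It is constructed in Subsections \ref{ssec:fixed} and
\ref{ssec:counter}, which for the first two groups do not depend on the earlier sections. This
cover is a counterexample to Proposition 6.5 of the arXiv text of \cite{GS}. Step 2 of the proof
given there applies a lemma about smooth subvarieties, which uses Poincar\'e duality, to a
reducible divisor. The argument for $\PGL_n$ in \emph{loc.\ cit.} assumes that a torsion subgroup
has a complement which is invariant under monodromy, and such a complement need not exist.
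\end{rmk}

That the two sides of (a) have the same rank was known from the proofs of the Hausel--Thaddeus
conjecture \cite{GWZ,MS}. We do not use this fact. By (c), the integral statement carries more
information, since it matches non-zero torsion groups on the two mirror partners. An extension of
the approach of \cite{GS} to quasi-BPS categories can be found in \cite{PT}.

\subsubsection*{Methods}
We keep the outline of \cite{GS}: allow the Higgs field to have poles, extend the Poincar\'e
sheaf over the whole Hitchin base, and return to $K$ by means of the quadratic function of
Maulik and Junliang Shen \cite{MS}. In \cite{GS} the two composites of the resulting transforms
are shown to be unipotent after rationalisation. Our observation is that, for the reflexive
extension of the Poincar\'e sheaf, they differ from invertible operators by kernels whose support
has \emph{smaller dimension than the diagonal}. Such a kernel raises the Atiyah--Hirzebruch
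filtration, and this gives invertibility integrally.

Apart from standard material, the proof of (a) takes two results from the literature:
\begin{itemize}
\item Arinkin's autoduality of compactified Jacobians \cite{Ar},
\item flatness of twisted Hitchin maps \cite{CL,dC}.
\end{itemize}
It uses neither the decomposition theorem, nor a support theorem, nor topological $K$-theory of
DG categories. A Morse--Bott argument takes the place of equivariant sheaves of spectra and
their vanishing cycles.

Several ideas are borrowed. The use of the Picard group to bound the support of a convolution is
Arinkin's. It was developed for integral curves in \cite{MSY}, and for their Prym varieties in
\cite{La,We}. We apply it to all spectral curves. The numerical inequality and the polarisation
which make the bound strict are those underlying the support theorems of \cite{CL,dC}.
Proposition \ref{prop:elliptic} is a form of the derived equivalence of \cite[Section 4]{GS} (see
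\cite{FHR} for single fibres), for which we give a direct proof. The remaining sources are
indicated where they are used.

\section{Preliminaries}

For $g=0$ the moduli spaces are empty. For $g=1$, $\cM$ is a point and $\alpha$ is a Heisenberg
gerbe on $B\Gamma$, with exactly one irreducible twisted representation. Theorem \ref{main} is
clear in these cases, and we assume $g\geq2$ from now on. We fix a point $x_0\in X$.

\subsection{Kernels and complex $K$-theory}\label{ssec:kernels}

Let $G$ be a finite group, and let $Y$, $Y'$ be smooth quasi-projective $G$-varieties with proper
invariant maps to a variety $\Aa$. For a semi-algebraic open subset $U\subset\Aa$ we denote its
preimage in $Y$ by $Y_U$. The relative groups $\KU^i_G(Y,Y_U)$ are finitely generated.

Let $Z\subset Y\times_{\Aa}Y'$ be a closed invariant subvariety. A class
$z\in\KU_G^0(Y\times Y',(Y\times Y')\setminus Z)$ will be called a \emph{kernel supported on
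$Z$}. Since $Z$ is proper over $Y'$, it defines a map of spectra
$$z_*\colon \KU_G(Y,Y_U)\to\KU_G(Y',Y'_U),\qquad x\mapsto p_{2*}(p_1^*x\cdot z).$$
A bounded complex of equivariant coherent sheaves on $Y\times Y'$ with cohomology supported on $Z$
gives such a class. Passage from algebraic to topological $K$-theory commutes with products,
pullback and proper pushforward \cite{BFM,Th}. Hence convolution of complexes corresponds to
composition of operators. If the varieties are flat over a smooth base $\Aa$, convolutions of
complexes on the fibre products may be computed relative to $\Aa$.

\subsection{Higgs bundles with two poles}

\begin{situation}\label{sit}
Choose distinct points $x_1,x_2\in X$ and put $D=K(x_1+x_2)$, so that $\deg D=2g$. Let
$Y\supset\cM$ and $Y'\supset\cM'$ be the moduli spaces of stable trace-free pairs
$(E,\theta\colon E\to E\otimes D)$ of rank $n$ and determinant $L$, respectively $L'$. They map
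to the Hitchin base $\Aa=\bigoplus_{i=2}^nH^0(X,D^i)$. For $a\in\Aa$ we denote by
$\pi\colon C_a\to X$ the spectral curve, and we view points of $Y_a$ and $Y'_a$ as sheaves on
$C_a$. The \emph{elliptic locus} $\Aa^\heartsuit$ is the open subset where $C_a$ is integral.
\end{situation}

We use the following facts, see \cite[Section 2.1, Propositions 2.4.6 and 2.4.9]{dC}. On a curve
of genus $g'$, with a twist of degree $\delta>2g'-2$, the moduli space of all stable Higgs
bundles of rank $m$ and coprime degree is smooth of dimension $m^2\delta+1$. Its Hitchin map is
projective and flat of relative dimension $\binom m2\delta+m(g'-1)+1$. The varieties $Y$ and $Y'$
are smooth and connected, and they are projective and flat over $\Aa$ with connected fibres. The
kernel of $\Nm\colon\Pic^0(C_a)\to J$ acts on $Y_a$ and $Y_a'$ by tensor product.

\begin{lemma}\label{lemma:fixed}
If $\gamma\in\Gamma$ has order $r$, then $Y^\gamma$ has pure dimension $2g(n^2/r-1)$, and
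$$2\dim Y_a^\gamma\leq \dim Y^\gamma-(2n-2)\qquad\text{for all }a\in\Aa.$$
In particular, $\Gamma$ acts faithfully. The same holds for $Y'$.
\end{lemma}
\begin{proof}
The product $Y\times J\times H^0(D)$ is a finite \'etale cover of the $\GL_n$-moduli space $M$,
and the preimage of $M^\gamma$ is $Y^\gamma\times J\times H^0(D)$. Let $X_\gamma\to X$ be the
cyclic cover of degree $r$ defined by $\gamma$. Direct image is a finite surjection onto
$M^\gamma$ from the moduli space of rank $n/r$ Higgs bundles on $X_\gamma$, twisted by the
pullback of $D$. It covers a finite map of Hitchin bases (see \cite[Proposition 7.1]{HT} and
\cite[Section 1]{MS}). By the formulae above, $M^\gamma$ has pure dimension $2gn^2/r+1$, and its
non-empty fibres have dimension $gn^2/r-n+1$. It remains to subtract $\dim J+h^0(D)=2g+1$,
respectively $\dim J=g$.
\end{proof}

\subsection{The gerbe}\label{ssec:gerbe}

Let $\Ee$ be a universal bundle on $Y\times X$. Choose integers $u,v$ with $u\chi(E)+vn=1$ and
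put $\lambda(\Ee)=(\det R\Gamma(X,\Ee))^u\otimes(\det\Ee_{x_0})^v$. For a line bundle $N$ on $Y$
we have $\lambda(\Ee\otimes N)\cong\lambda(\Ee)\otimes N$, so we can normalise $\Ee$ by requiring
$\lambda(\Ee)$ to be trivial.

Represent $\gamma\in\Gamma$ by a line bundle $L_\gamma$ trivialised at $x_0$. The line bundle
$\det\Ee_x$ on $Y$ does not depend on $x$, and $\deg L_\gamma=0$. Therefore
$\lambda(\Ee\otimes L_\gamma)$ is trivial too, and there is an isomorphism of families of Higgs
bundles $\gamma^*\Ee\cong\Ee\otimes L_\gamma$. These isomorphisms form a central extension of
$\Gamma$ by $\Oo(Y)^\times=\Cb^\times$. As $H^2(\Gamma,\Cb^\times)$ is killed by $n$, it contains
a subextension
$$1\to\mu_n\to\tG\to\Gamma\to1.$$
In the same way we obtain $\Ee'$ and $\tG'$ for $Y'$.

The group $\tG'$ acts on $\Ee'_{x_0}$, lifting the action of $\Gamma$ on $\Pb(\Ee'_{x_0})$, and
$\mu_n$ acts by scalars. Consequently
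\begin{equation}\label{eqn:twisted}
\KU(\hM,\alpha)=\KU_{\tG'}(\cM')_d,
\end{equation}
where the subscript denotes the summand on which $\mu_n$ has weight $d$. (For the opposite sign
convention, exchange $P^+$ and $P^-$ below.)

\section{Kernels with small support}

The following statement replaces the decomposition theorem in our argument. The reduction to
cyclic groups in its proof is a classical device, compare \cite{Se,Mc}.

\begin{proposition}\label{prop:small}
In the setting of Subsection \ref{ssec:kernels}, let $z$ be a kernel supported on
$Z\subset Y\times_{\Aa}Y$. Assume that for every $s\in G$ the fixed locus $Y^s$ is
pure-dimensional and $\dim Z^s<\dim Y^s$. Then $1+z_*$ is bijective on $\KU^*_G(Y,Y_U)$.
\end{proposition}
\begin{proof}
We use induction on $|G|$. Fix a degree $i$, put $E=\KU^i_G(Y,Y_U)$, and let $C$ be the cokernel
of $1+z_*$ on $E$. As $E$ is finitely generated, it suffices to prove $C=0$. Let $V$ be the
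complement of the trivial representation in $\Cb[G]$, and $\varepsilon\in R(G)$ its Euler class.
We show $C=\varepsilon C$ and $C[\varepsilon^{-1}]=0$, which together imply $C=0$.

\emph{Step 1.} The operator $1+z_*$ acts on $\KU_G^*(T\times Y,T\times Y_U)$, naturally in the
finite $G$-CW complex $T$. By induction it is bijective for $T=G/H$ with $H\neq G$. By the five
lemma it is bijective for the unit sphere $T=S(V)$, which has no $G$-fixed points. The Gysin
sequence embeds $E/\varepsilon E$ into the group attached to $S(V)$. If an automorphism of a
finitely generated abelian group maps a subgroup into itself, then it maps it onto itself. So
$1+z_*$ is surjective on $E/\varepsilon E$, that is, $C=\varepsilon C$.

\emph{Step 2.} The character of $\varepsilon$ vanishes on every element which does not generate
$G$. If $G$ is not cyclic, then $\varepsilon=0$ and we are done. Otherwise let
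$\iota\colon Y^G\to Y$ be the inclusion and $m=\dim Y^G$. By the localisation theorem \cite{Se},
both $\iota^*$ and $\iota_*$ become isomorphisms after inverting $\varepsilon$, and
$\iota^*\iota_*$ is multiplication by a unit $\nu$. We have $\iota^*z_*\iota_*=\bar z_*$, where
$\bar z$ is the restriction of $z$ to $Y^G\times Y^G$. Thus $z_*$ is conjugate to the operator
$\nu^{-1}\bar z_*$ on
$$\KU^i(Y^G,Y^G_U)\otimes R(G)[\varepsilon^{-1}].$$

Filter this group by the images of the connective $K$-groups $\ku^k(Y^G,Y^G_U)$, for $k\equiv i$
modulo $2$. The filtration is finite, and it is preserved by $\nu^{-1}$. The support $Z^G$ of
$\bar z$ has complex codimension at least $m+1$ in $Y^G\times Y^G$. Hence cohomology with support
in $Z^G$ vanishes below degree $2m+2$, and $\bar z$ lifts to $\ku^{2m+2}\otimes R(G)$ with
support in $Z^G$. Pushforward along $p_2$ lowers degrees by $2m$. Therefore $\bar z_*$ raises the
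filtration by $2$. It follows that $z_*$ is nilpotent on $E[\varepsilon^{-1}]$, and
$C[\varepsilon^{-1}]=0$.
\end{proof}

\section{The Poincar\'e sheaf for $\SL_n$ and $\PGL_n$-Hitchin systems}

\subsection{Main construction}

We are in Situation \ref{sit}. Recall that the Deligne pairing \cite{De} of two line bundles on a
family of curves is
$$\langle \Ff,\Ff'\rangle=\det R\Gamma(\Ff\otimes\Ff')\otimes\det R\Gamma(\Ff)^{-1}\otimes
\det R\Gamma(\Ff')^{-1}\otimes\det R\Gamma(\Oo).$$
It is symmetric and bimultiplicative, a scalar $c$ acting on $\Ff'$ acts on it by
$c^{\deg\Ff}$, and $\langle\Ff,\pi^*\ell\rangle=\langle\Nm\Ff,\ell\rangle$.

\begin{construction}
Let $\Ff$, $\Ff'$ be the universal spectral sheaves corresponding to $\Ee$, $\Ee'$. Let $j$ be
the inclusion of the open subset of $Y\times_{\Aa}Y'$ where the curve is integral and both
sheaves are line bundles. We define
$$P^{\pm}=j_*\langle\Ff,\Ff'\rangle^{\pm1}.$$
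We denote by $\Theta$ the convolution of $P^+$ and $P^-$ over $Y'$, a complex on
$Y\times_{\Aa}Y$. Their convolution over $Y$ is a complex $\Theta'$ on $Y'\times_{\Aa}Y'$.
\end{construction}

The open subset above is smooth, and its complement has codimension at least two. Indeed, the
general spectral curve is smooth, line bundles are dense in all fibres over $\Aa^\heartsuit$
\cite{AIK}, and products of polynomials of degrees $n_1$ and $n_2$ have codimension $2gn_1n_2$ in
$\Aa$. By flatness $Y\times_{\Aa}Y'$ is a local complete intersection, so it is normal. Thus
$P^\pm$ are coherent reflexive sheaves. We will repeatedly use that $j_*$ commutes with flat base
change and with twists by line bundles, so that identities between Deligne pairings extend to
$P^\pm$.

\begin{lemma}\label{lemma:weil}
The actions of $\tG$ on $Y$ and of $\tG'$ on $Y'$ lift to $P^\pm$, and $\mu_n\subset\tG'$ has
weight $\pm d$. The commutator of the two actions on $P^+$ is a perfect pairing
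$\Gamma\times\Gamma\to\mu_n$, and on $P^-$ it is the inverse pairing.
\end{lemma}
\begin{proof}
An element of $\tG'$ above $\gamma$ identifies $\gamma^*\langle\Ff,\Ff'\rangle$ with
$\langle\Ff,\Ff'\rangle\otimes\langle\Nm\Ff,L_\gamma\rangle$. Locally on $Y$, the norm $\Nm\Ff$
is isomorphic to a fixed line bundle $L_0$ on $X$. Since $\deg L_\gamma=0$, the last factor is
canonically the constant line $\langle L_0,L_\gamma\rangle$. These lines form a commutative
extension of $\Gamma$ by $\Cb^\times$. Such an extension splits, and a splitting defines the
action of $\tG'$. The weight is $\deg\Ff=d+gn(n-1)\equiv d$. The action of $\tG$ is defined
symmetrically.

By bimultiplicativity, the commutator of lifts of $\delta$ and $\gamma$ is the ratio of the two
evident trivialisations of
$$\langle L_\delta^n,L_\gamma\rangle=\langle\pi^*L_\delta,\pi^*L_\gamma\rangle
=\langle L_\delta,L_\gamma^n\rangle.$$
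Represent $\delta,\gamma$ by disjoint divisors $D_1,D_2$ with $nD_i=\operatorname{div}f_i$. The
ratio is then $f_1(D_2)/f_2(D_1)$, which is the Weil pairing.
\end{proof}

The action of $\tG$ on the middle factor of $Y'\times_{\Aa}Y\times_{\Aa}Y'$ induces an action of
$\Gamma$ on $\Theta'$. We obtain a decomposition $\Theta'=\bigoplus_\chi\Theta'_\chi$ indexed by
the characters of $\Gamma$. By Lemma \ref{lemma:weil}, the group $\tG'\times\tG'$ permutes the
summands, each factor does so transitively, and for every $\chi$ we have
\begin{equation}\label{eqn:induced}
\Theta'=\operatorname{Ind}_{\tG'\times_\Gamma\tG'}^{\tG'\times\tG'}\Theta'_\chi .
\end{equation}
The same remarks apply to $\Theta=\bigoplus_\chi\Theta_\chi$. As the situation is symmetric, the
next two propositions hold for $\Theta'$ as well.

\subsection{Integral spectral curves}

\begin{proposition}\label{prop:elliptic}
Over $\Aa^\heartsuit$, each $\Theta_\chi$ is a shift of a line bundle on the graph of an element
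of $\Gamma$. Every element occurs for exactly one $\chi$.
\end{proposition}
\begin{proof}
We work over $\Aa^\heartsuit$. Let $M\supset Y$ and $M'\supset Y'$ be the relative compactified
Jacobians. Define $\overline P{}^\pm$ on $M\times_{\Aa}M'$ and $Q^\pm$ on $Y\times_{\Aa}M'$ in
the same way as $P^\pm$. Arinkin's theorem, in its version for families, says that
$\overline P{}^\pm$ are mutually dual maximal Cohen--Macaulay sheaves whose convolution is a
shifted line bundle on the diagonal of $M$ \cite[Theorems A and C, Section 7]{Ar}. It is stated
in degree zero. One reduces to this case \'etale locally on $\Aa^\heartsuit$ by a translation.
Like a change of universal sheaves, this only twists $\overline P{}^\pm$ by mutually inverse line
bundles pulled back from the factors.

The tensor product map $q\colon Y\times J\to M$ is finite \'etale. Let $\Ll$ be the pullback to
$J\times M'$ of the Poincar\'e bundle of $J$ along
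$(\ell,E')\mapsto(\ell,\det E'\otimes L'^{-1})$. By bimultiplicativity,
$$(q\times1)^*\overline P{}^\pm\cong Q^\pm\otimes\Ll^{\pm1}$$
up to a line bundle from $Y\times J$. The right-hand side is flat over $J$, so $Q^\pm$ is the
derived restriction of $\overline P{}^\pm$. The same argument in the second variable shows that
$P^\pm$ is the derived restriction of $Q^\pm$.

We push the complex $p_{12}^*Q^+\otimes^L p_{32}^*Q^-\otimes\Ll^{-1}$ forward from
$(Y\times_{\Aa}M'\times_{\Aa}Y)\times J$ to $Y\times_{\Aa}Y$ in two ways. Integrating first over
$J$ replaces $\Ll^{-1}$ by $\Oo_{Y'}[-g]$, so the result is $\Theta[-g]$. Integrating first over
$M'$ gives, by Arinkin's theorem and base change, a shifted line bundle on
$$\{(y_1,y_2,\ell): y_1=y_2\otimes\ell\}=\coprod_{\gamma\in\Gamma}\operatorname{graph}(\gamma).$$
No higher Tor sheaves occur here, because $q$ is \'etale and $\det$ is flat on $M$. Hence
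$\Theta$ is a shift of $\bigoplus_\gamma N_\gamma$, where $N_\gamma$ is a line bundle on the
graph of $\gamma$.

The graphs are irreducible, distinct and of equal dimension, so there are no non-zero maps
between different $N_\gamma$. Each $\Theta_\chi$ is therefore a shifted sum of some of them.
There are $|\Gamma|$ characters, and the $\Theta_\chi$ are permuted transitively. So each
contains exactly one.
\end{proof}

\subsection{Non-integral spectral curves}

Let $\Sigma\subset Y\times_{\Aa}Y$ be the support of $\Theta$, and let $Z$ be the part of
$\Sigma$ above $\Aa\setminus\Aa^\heartsuit$.

\begin{proposition}\label{prop:bound}
For every $\gamma\in\Gamma$ we have $\dim Z\cap(Y^\gamma\times Y^\gamma)<\dim Y^\gamma$.
\end{proposition}

The proof will follow two lemmas. Write $C_a=\sum m_iC_i$, with $C_i$ integral of degree $n_i$
over $X$. Let $g_i$ be the genus of the normalisation $\widetilde C_i$, and put
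$$b(a)=\sum_i g_i-g.$$

\begin{lemma}\label{lemma:fibre}
For $y\in Y_a$, the set $T=\{y'\in Y_a^\gamma:(y,y')\in\Sigma\}$ has dimension at most
$\dim Y^\gamma_a-b(a)$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the identity component of the kernel of $\Nm\colon\Pic^0(C_a)\to J$. For
$\ell\in\Pi$ consider the line bundle
$N_\ell=\det R\Gamma(\Ff\otimes\ell)\otimes\det R\Gamma(\Ff)^{-1}$ on $Y_a$.

\emph{Step 1. If $c\colon R\to T$ is a map from a connected smooth projective curve, then all
$c^*N_\ell$ are trivial.} The kernel of the norm is smooth over $\Aa$, so $\ell$ extends to a
section of it on an \'etale neighbourhood of $a$. There, translation by $\ell$ on $Y'$ pulls
$P^\pm$ back to $P^\pm\otimes(N_\ell\boxtimes N')^{\pm1}$, for some line bundle $N'$ on $Y'$. The
factor $N'$ cancels in the convolution, and we get
$$\Theta\cong\Theta\otimes(N_\ell\boxtimes N_\ell^{-1}).$$
Pull back the sum of the cohomology sheaves of $\Theta$ along $(y,c)$, and divide by torsion.
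This gives a vector bundle $V\neq0$ on $R$ with $V\cong V\otimes c^*N_\ell$. Taking determinants,
we see that the order of $c^*N_\ell$ divides the rank of $V$. Since $\Pi$ is connected,
$c^*N_\ell$ is trivial.

\emph{Step 2.} Let $W$ be a $\Pi$-equivariant projective resolution of an irreducible component
of $Y_a^\gamma$. The pointed morphism $\Pi\to\Pic^0(W)$, $\ell\mapsto N_\ell$, is a homomorphism.
Let $B$ be its image, and let $u\colon W\to B^\vee$ be the Albanese map followed by the dual of
the inclusion of $B$. Up to line bundles from the factors, the family $(N_\ell)$ on $\Pi\times W$
is the pullback of the Poincar\'e bundle on $B\times B^\vee$.

A connected group acts on the Albanese variety by translations, so $u(\ell w)=u(w)+\psi(\ell)$
for a homomorphism $\psi\colon\Pi\to B^\vee$. The fibres of $u$ above a coset of $\psi(\Pi)$ are
isomorphic to each other. Hence every fibre has dimension at most $\dim W-\dim\psi(\Pi)$. By
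Step 1, $u$ contracts all curves in the preimage of $T$. Each component of this preimage thus
lies in a fibre of $u$, and it remains to prove $\dim\psi(\Pi)\geq b(a)$.

\emph{Step 3.} Fix $w\in W$, lying above a sheaf $\Ff_w$. Pull the family $(N_\ell)$ back to
$\Pi\times\Pi$ along the orbit map of $w$. The K\"unneth component in $H^1\otimes H^1$ of its
first Chern class is a bilinear form $\omega$ on $H_1(\Pi,\Qb)$. In the second variable it
factors through $\psi$, so its rank is at most $2\dim\psi(\Pi)$.

Up to line bundles from the factors, the pullback is
$(\ell,\ell')\mapsto\det R\Gamma(\Ff_w\otimes\ell\otimes\ell')$. The sheaf $\Ff_w$ has length
$m_i$ at the generic point of $C_i$. Its class in the Grothendieck group of coherent sheaves is
therefore $\sum m_i[\Oo_{\widetilde C_i}]$ plus a combination of points, and points do not
contribute to $\omega$. So $\pm\omega$ is the pullback of the polarisation $\sum m_i\omega_i$ of
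$\prod\Pic^0(\widetilde C_i)$, where $\omega_i$ is the principal polarisation. A polarisation is
non-degenerate on every abelian subvariety, in particular on the image of $\Pi$. This image has
dimension at least $b(a)$, since $\Pic^0(C_a)$ surjects onto the product. Thus $\omega$ has rank
at least $2b(a)$.
\end{proof}

The second lemma is the Severi inequality used in \cite{CL,dC}. We recall its classical proof.

\begin{lemma}\label{lemma:severi}
The complement of $\Aa^\heartsuit$ is a finite union of locally closed subvarieties $S$ on which
$b$ is constant and $\dim S\leq b+2n-3$.
\end{lemma}
\begin{proof}
Stratify so that $S$ is smooth and, on an \'etale cover of $S$, the components $C_i$ form
families with a simultaneous normalisation. Translating by sections of $D$ we obtain a family of
spectral curves over $S\times H^0(D)$, which is immersed in $\bigoplus_{i=1}^nH^0(D^i)$.

A tangent vector gives a section of the normal sheaf of each map from $\widetilde C_i$ to the
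total space of $D$. If all these sections are torsion, then no $C_i$ moves to first order, and
the vector is zero. Modulo torsion, the normal sheaf embeds into
$K_{\widetilde C_i}\otimes\pi^*\Oo(x_1+x_2)$. By Riemann--Roch,
$$\dim S+g+1\leq\sum_i(g_i-1+2n_i)\leq\sum_i g_i+2n-2.$$
The last inequality holds because there are at least two components, or one component with
$n_1\leq n/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bound}]
By Lemmas \ref{lemma:fibre}, \ref{lemma:severi} and \ref{lemma:fixed}, the part of the
intersection above a stratum $S$ has dimension at most
\[
\dim S+2\max_a\dim Y^\gamma_a-b\leq(2n-3)+\dim Y^\gamma-(2n-2)<\dim Y^\gamma.\qedhere
\]
\end{proof}

\section{Proof of the equivalence}

\subsection{The twist by $D$}

\begin{theorem}\label{thm:twisted}
For every semi-algebraic open subset $U\subset\Aa$, the kernel $P^+$ induces an equivalence
$$\Phi\colon\KU(Y,Y_U)\to\KU_{\tG'}(Y',Y'_U)_d.$$
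\end{theorem}
\begin{proof}
Let $\Psi$ be the map in the other direction given by $P^-$, followed by taking
$\tG'$-invariants. The kernel of $\Psi\Phi$ is the invariant summand of $\Theta$. It differs from
any other summand $\Theta_\chi$ by an automorphism of $Y$. By \eqref{eqn:induced} and Frobenius
reciprocity, $\Phi\Psi$ is given on the summand of weight $d$ by any one $\Theta'_\chi$, regarded
as a kernel for the diagonal action of $\tG'$. In both cases we use Proposition
\ref{prop:elliptic} to choose the summand which is supported on the diagonal over
$\Aa^\heartsuit$.

The line bundle on the diagonal extends uniquely to a line bundle $N$ on $Y$, respectively to an
equivariant one on $Y'$, since the complement of the elliptic locus has codimension at least two.
By the localisation sequence for equivariant coherent sheaves, the class of the chosen summand is
$\pm[\Delta_*N]$ plus a class supported on $Z$, respectively on its analogue for $\Theta'$. After
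multiplication by $\pm N^{-1}$ the operator has the form $1+z_*$, with $z$ supported on this set.
By Proposition \ref{prop:bound} we may apply Proposition \ref{prop:small}, with the trivial group
for $Y$ and with $\tG'$ for $Y'$. Hence $\Psi\Phi$ and $\Phi\Psi$ are bijective on homotopy
groups, and so is $\Phi$.
\end{proof}

\subsection{Return to the canonical bundle}

Following \cite[Section 4]{MS}, we consider the function
$$f=\operatorname{Re}\big(\tr((\res_{x_1}\theta)^2)+\tr((\res_{x_2}\theta)^2)\big).$$
On both $Y$ and $Y'$ it is the pullback of the same real linear function on $\Aa$. From now on,
$U\subset\Aa$ is the half-space $\{f<0\}$.

\begin{proposition}\label{prop:morse}
There are Thom equivalences
$$\KU(\cM)\simeq\KU(Y,Y_U)\qquad\text{and}\qquad
\KU_{\tG'}(\cM')_d\simeq\KU_{\tG'}(Y',Y'_U)_d.$$
\end{proposition}
\begin{proof}
We argue $\Gamma$-equivariantly on $Y$. The same argument applies to $Y'$.

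\emph{Step 1. The critical locus.} On the bundle over $Y$ of projective frames at $x_1$ and
$x_2$, the residues define a map to $\mathfrak{sl}_n\oplus\mathfrak{sl}_n$. The cokernel of its
differential embeds into
$$\mathbb H^2\big(\End_0E(-x_1-x_2)\to\End_0E\otimes K\big)\cong
\mathbb H^0\big(\End_0E\to\End_0E\otimes D\big)^\vee,$$
which vanishes by stability. So this map is a submersion. The trace form is non-degenerate, and
therefore $f$ is a Morse--Bott function with critical manifold $\cM\subset f^{-1}(0)$.

Choose an invariant reduction of $\Pb(\Ee)$ to the projective unitary group, and let
$V_x\subset\End_0\Ee_x$ be the bundle of skew-Hermitian endomorphisms. The negative normal bundle
of $\cM$ is $V_{x_1}\oplus V_{x_2}$. A path from $x_1$ to $x_2$ identifies the two summands
equivariantly. So this bundle has an invariant complex structure.

\emph{Step 2. The flow.} The group $\Rb_{>0}$ scales the Higgs field, and $f$ is homogeneous of
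degree $2$. Outside the compact fibre $Y_0$, the action is free and proper with compact quotient.
Choose a $\Gamma$-invariant Riemannian metric which is homogeneous of degree $2$ outside a
compact set. It is complete, and $|\nabla f|$ grows at most linearly, so the gradient flow exists
for all times. There is a constant $c>0$ with
$$|\nabla f|^2\geq c|f|.$$
Indeed, this holds on compact sets by Step 1, and near infinity both sides are homogeneous of
degree $2$.

Let $W$ be the closed set of points whose downward trajectory stays in $\{f\geq0\}$. By the
inequality, $f$ decays exponentially along the trajectory of $y\in W$, and this trajectory has
length at most $2\sqrt{f(y)/c}$. It therefore converges to a point of $\cM$, locally uniformly in
$y$. The length bound also shows that $W$ agrees near $\cM$ with the local stable manifold. Thus
$W$ is a closed submanifold, the flow retracts it onto $\cM$, and its normal bundle restricts to
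$V_{x_1}\oplus V_{x_2}$.

The downward flow preserves $Y_U$, and it carries every compact subset of $Y\setminus W$ into
$Y_U$. So $Y_U\subset Y\setminus W$ is an equivariant homotopy equivalence, and
$$\KU(\cM)\simeq\KU(W)\simeq\KU(Y,Y\setminus W)\simeq\KU(Y,Y_U)$$
by the Thom isomorphism. The Thom class is $\Gamma$-equivariant, so in the case of $Y'$ the
weights of $\mu_n$ are preserved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Combine Proposition \ref{prop:morse}, Theorem \ref{thm:twisted} and \eqref{eqn:twisted}.
\end{proof}

\section{Torsion for moduli spaces of Higgs bundles}

By Theorem \ref{main}(a), only the first two groups in \eqref{eqn:groups} need to be considered.

\subsection{Fixed points and symmetric powers}\label{ssec:fixed}

The fixed locus of the scaling action of $\Cb^\times$ on $\cM$ is smooth and projective. Its
points are the stable Higgs bundles $\bigoplus_i E_i\otimes K^{-i}$ of determinant $L$ which come
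from \emph{chains} $E_0\to E_1\to\dots\to E_r$ of vector bundles. The ranks and degrees of the
$E_i$ are locally constant \cite[Lemma 9.2]{HT}. The following lemma is well known, and we use
the argument of \cite{Ka}.

\begin{lemma}\label{lemma:BB}
For $\mathsf E=H^*(-,\Zb)$ or $\KU^*$ we have $\mathsf E(\cM)\cong\bigoplus_i\mathsf E(F_i)$ up
to even shifts, where the $F_i$ are the components of the fixed locus.
\end{lemma}
\begin{proof}
The Bia{\l}ynicki-Birula decomposition gives a filtration of $\cM$ by closed subsets $Z_i$, such
that $F_i^+=Z_i\setminus Z_{i-1}$ is a bundle of affine spaces over $F_i$. Resolve the
singularities of the closure of the graph of $F_i^+\to F_i$ in $\cM\times F_i$. The resolution is
proper over $\cM$, so pullback and pushforward define a map
$\mathsf E(F_i)\to\mathsf E(\cM,\cM\setminus Z_i)$. Its composition with restriction to
$\mathsf E(\cM\setminus Z_{i-1},\cM\setminus Z_i)$ is the Thom isomorphism. Hence the long exact
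sequences of the filtration split.
\end{proof}

Adding $x_0$ gives embeddings $X^{(k)}\subset X^{(k+1)}$ of symmetric powers, compatible with the
Abel--Jacobi maps $\sigma\colon X^{(k)}\to J$. For $k\geq2g-1$, the map $\sigma$ is the
projectivisation of a vector bundle. Part (b) of the next lemma follows the treatment of a single
symmetric power in \cite[Section 6.2]{GS}.

\begin{lemma}\label{lemma:sym}
Let $\Ll$ denote a local system of free modules of finite rank over a principal ideal domain.
\begin{itemize}
\item[(a)] For $\Ll$ on $X^{(m)}\setminus X^{(k)}$ and $i\leq k$, we have
$H^i_c(X^{(m)}\setminus X^{(k)},\Ll)=0$.
\item[(b)] For $\Ll$ on $J$ such that $H^*(J,\Ll)$ and $H^*(J,\Ll^\vee)$ are torsion-free, all
$H^*(X^{(k)},\sigma^*\Ll)$ are torsion-free.
\end{itemize}
\end{lemma}
\begin{proof}
The variety $X^{(j)}\setminus X^{(j-1)}=(X\setminus x_0)^{(j)}$ is smooth and affine of dimension
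$j$. So its groups $H^i_c$ with coefficients in $\Ll$ vanish for $i<j$, and they are torsion-free
for $i=j$. This proves (a). Assertion (b) is clear for $k\geq2g-1$, and we use descending
induction, for $\Ll$ and $\Ll^\vee$ together. In degrees $i\leq k$ it follows from the exact
sequence of the pair $(X^{(k+1)},X^{(k)})$. For $i>k$, Poincar\'e duality identifies the torsion
in degree $i$ with the torsion for $\Ll^\vee$ in degree $2k+1-i\leq k$.
\end{proof}

\subsection{Classes of order $n$}\label{ssec:counter}

For $k\geq 2$ we define
$$S_k=\{(x,b,\Delta)\in X\times J\times X^{(k)}:\ \sigma(\Delta)=\sigma(x)+nb\}.$$

\begin{proposition}\label{prop:torsion}
For $g\geq3$, both $H^3(S_2,\Zb)$ and $\KU^0(S_2)$ contain an element of order $n$.
\end{proposition}
\begin{proof}
Fix $m\geq2g-1$. The projection $\rho\colon S_m\to X^{(m)}$ is a fibre bundle. Its fibre is the
covering of $X$ with group $H_1(X,\Zb/n)$, which is connected. By Lemma \ref{lemma:sym}(a) and
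the Leray spectral sequence,
$$\rho^*\colon H^3_c(X^{(m)}\setminus X^{(2)},\Zb)\to H^3_c(S_m\setminus S_2,\Zb)$$
is an isomorphism. Hence
\begin{equation}\label{eqn:kernel}
\ker\big(H^3(S_m,\Zb)\to H^3(S_2,\Zb)\big)\subset\rho^*H^3(X^{(m)},\Zb).
\end{equation}
Moreover, $\rho^*$ is injective on the free group $H^3(X^{(m)},\Zb)$, because $\rho$ is a
surjection of smooth projective varieties.

As $g\geq 3$, there are three members $a_1,a_2,a_3$ of a basis of $H^1(J,\Zb)=H^1(X,\Zb)$ whose
pairwise products vanish on $X$. By the projective bundle formula, the class
$\xi=\sigma^*(a_1a_2a_3)\in H^3(X^{(m)},\Zb)$ is part of a basis. Its pullback to $X\times X$ is
$\prod_i(a_i\otimes1+1\otimes a_i)=0$. Since $H^3(X^{(2)},\Zb)$ is torsion-free, it follows that
$\xi|_{X^{(2)}}=0$.

By the equation defining $S_m$, the class $\rho^*\xi$ is the pullback of
$$\prod_{i=1}^3(a_i\otimes1+n\cdot1\otimes a_i)\in H^3(X\times J,\Zb).$$
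This is divisible by $n$, because $H^3(X,\Zb)=0$. Write $\rho^*\xi=n\eta$, so that
$n\eta|_{S_2}=0$. If $k\eta|_{S_2}=0$, then $k\eta=\rho^*\xi'$ by \eqref{eqn:kernel}. This gives
$k\xi=n\xi'$, and $n$ divides $k$. Thus $\eta|_{S_2}$ has order exactly $n$.

The variety $S_2$ is a connected smooth projective threefold. By Poincar\'e duality and universal
coefficients, $H^4(S_2,\Zb)$ also contains an element of order $n$. In the Atiyah--Hirzebruch
spectral sequence, the differentials leaving $H^1$ vanish, since these classes come from a
circle. Those entering $H^6=\Zb$ vanish as they are torsion. So $\KU^0(S_2)$ has a subgroup which
is an extension of $H^4$ by $H^6$. Pushforward to a point maps $H^6$ isomorphically onto $\Zb$,
and therefore splits this extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Passing to dual Higgs bundles, we may assume $d\equiv1\pmod n$. For $x\in X$ and
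$\Delta\in X^{(2)}$, consider the chain of $n$ line bundles
$$\ell\hookrightarrow\underbrace{\ell(x)=\dots=\ell(x)}_{n-2}\hookrightarrow\ell(x+\Delta).$$
The degrees of the summands $E_i\otimes K^{-i}$ decrease strictly, because $2<2g-2$. The only
invariant subbundles are the sums over $i\geq k$, so the Higgs bundle is stable. It has
determinant $L$ if and only if
$$\ell(x)^n\otimes\Oo(\Delta-x)\cong L\otimes K^{n(n-1)/2}.$$
The right-hand side has degree congruent to $1$ modulo $n$, so it can be written as
$\ell_0^n(x_0)$. Putting $b=\ell_0\otimes\ell(x)^{-1}$, the condition becomes
$\sigma(\Delta)=\sigma(x)+nb$. The maps in a stable chain are non-zero, so every stable chain
with these ranks and degrees has the form above. Hence $S_2$ is a component of the fixed locus.
We conclude by Lemma \ref{lemma:BB} and Proposition \ref{prop:torsion}.
\end{proof}

\subsection{Vanishing of torsion}

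Fix a prime $p\nmid n$. We combine the matrix divisors of \cite{BGL} with a stratification of
chains in the spirit of \cite{GHS}, and with a decomposition of the diagonal as for linear
varieties \cite{To}. No wall-crossing is required, since the following notion passes to open
subsets.

\begin{definition}
A smooth projective variety, possibly disconnected, is \emph{$p$-free} if its integral cohomology
has no $p$-torsion. A variety $V$ is \emph{tame} if there are a $p$-free $S$ and a class
$z\in\CH_*(S\times V)$ such that composition with $z$,
$$\CH_*(T\times S)\to\CH_*(T\times V),$$
is surjective for every smooth projective $T$.
\end{definition}

\begin{lemma}\label{lemma:tame}
\begin{itemize}
\item[(a)] Open subsets of tame varieties and vector bundles over tame varieties are tame.
\item[(b)] If $V$ has a tame closed subset with tame complement, then $V$ is tame.
\item[(c)] If $V'\to V$ is smooth and has a section, and $V'$ is tame, then $V$ is tame.
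\item[(d)] A smooth projective variety is tame if and only if it is $p$-free.
\end{itemize}
\end{lemma}
\begin{proof}
Composition is defined because $S$ is smooth and projective. It commutes with proper pushforward,
flat pullback and Gysin maps in the variable $V$. Pullback to an open subset, to a vector bundle,
or along a section of a smooth map is surjective on Chow groups. This gives (a) and (c). For (b),
take the closure of the cycle for the open part, add the cycle for the closed part, and use the
localisation sequence. In (d), a $p$-free variety is tame by means of its diagonal. Conversely,
taking $T=V$ factors the diagonal of $V$ through $S$, so $H^*(V,\Zb)$ is a retract of
$H^*(S,\Zb)$.
\end{proof}

For a variety $V$ with a map to $\Pic^d(X)$, we denote by $\widetilde V$ the pullback of the
covering $J\to\Pic^d(X)$, $\ell\mapsto\ell^n\otimes L$. For spaces of chains, the map is always
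the determinant of the associated Higgs bundle.

\begin{lemma}\label{lemma:cover}
If $S$ is a product of symmetric powers of $X$ with a map to $\Pic^d(X)$, then $\widetilde S$ is
$p$-free.
\end{lemma}
\begin{proof}
Take coefficients in the ring of integers of $\Qb_p(\mu_n)$. The direct image of the constant
sheaf on $\widetilde S$ is then a sum of rank one local systems of order dividing $n$. Each is an
exterior product of local systems $\sigma^*\Ll$. The cohomology $H^*(J,\Ll)$ is free for trivial
$\Ll$. It vanishes otherwise, since $1-\zeta$ is a unit for $1\neq\zeta\in\mu_n$. Now apply Lemma
\ref{lemma:sym}(b) and the K\"unneth formula.
\end{proof}

\begin{proposition}\label{prop:chains}
Every component of the fixed locus of $\cM$ is $p$-free.
\end{proposition}
\begin{proof}
Let $F$ be the moduli space of stable chains of given ranks and degrees, without condition on the
determinant. It is smooth and projective, it carries a universal chain, and
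$\widetilde F\cong(F\cap\cM)\times J$. It suffices to show that $\widetilde F$ is tame.

The \emph{type} of a chain is the collection of the Hilbert polynomials of the cokernels of
$E_b^\vee\to E_a^\vee$, for $a<b$. These are semicontinuous. By Lemma \ref{lemma:tame}(b) it is
enough to treat the reduced stratum $F_\tau$ of one type $\tau$.

A chain of vector spaces is a sum of intervals, and it is determined by the ranks of its
composite maps. So the chains of type $\tau$ have generic fibre
$(I_1\oplus\dots\oplus I_s)\otimes\Cb(X)$, where $I_j$ consists of copies of $\Cb$ in the
positions $a_j,\dots,b_j$, joined by identities. We order them so that $a_1\leq\dots\leq a_s$.
For $k\gg0$ put $\Ii_j=I_j\otimes\Oo(kx_0)$ and $\Ii=\bigoplus_j\Ii_j$. Let $Q$ be the variety of
subchains $E\subset\Ii$ with the given ranks, degrees and type. It is locally closed in a product
of Quot schemes.

\emph{Step 1. The variety $\widetilde Q$ is tame.} Put $E^j=E\cap(\Ii_1\oplus\dots\oplus\Ii_j)$.
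The subchain $E^j/E^{j-1}\subset\Ii_j$ is given by effective divisors
$D_{a_j}\geq\dots\geq D_{b_j}$. For fixed degrees, such data are parametrised by a product $S$ of
symmetric powers. The degrees determine the type, since the saturation of the image of $E_a$ in
$E_b$ is $E^j_b$, for the largest $j$ with $a_j\leq a$. So $Q$ is stratified by the loci of all
subchains with prescribed degrees of these divisors.

Given $E^{j-1}$ and $B=E^j/E^{j-1}$, the possible $E^j$ form the vector space $\Hom(B,T)$, where
$T=(\Ii_1\oplus\dots\oplus\Ii_{j-1})/E^{j-1}$. It is the kernel of
$$\bigoplus_{i=a_j}^{b_j}\Hom(B_i,T_i)\to\bigoplus_{i=a_j}^{b_j}\Hom(B_i,T_{i+1}).$$
Here the $B_i$ are line bundles, and the $T_i$ are torsion sheaves of fixed lengths. By our
ordering, $T_i\to T_{i+1}$ is surjective for $i\geq a_j$. Solving for the components in
descending order, we see that the displayed map is surjective. Each stratum is therefore a tower
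of vector bundles over $S$. The determinant factors through $S$, so Lemmas \ref{lemma:cover} and
\ref{lemma:tame} apply.

\emph{Step 2. The variety $\widetilde F_\tau$ is tame.} With the convention $E_{-1}=0$, we have
$$\mathcal{H}om(E,\Ii_j)=\ker(E_{b_j}^\vee\to E_{a_j-1}^\vee)\otimes\Oo(kx_0).$$
Over $F_\tau$ the cokernels are flat, so these kernels form a family of vector bundles. For
$k\gg0$ the spaces $\Hom(E,\Ii)$ thus form a vector bundle $V$ on $F_\tau$, and they surject onto
the sum of the fibres of $\mathcal{H}om(E,\Ii)$ at any $\dim F+1$ distinct points. At a general
point of $X$ this fibre contains an isomorphism. Hence the non-injective maps have codimension
greater than $\dim F$ in each fibre of $V$.

After twisting the universal chain by a line bundle, we may assume that $V$ is globally
generated. A general section of $V$ then consists of injective maps. The open subset of stable
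chains in $Q$ is the locus of injective maps in $\Pb(V)$. So it is smooth over $F_\tau$ and has a
section. Step 1 and Lemma \ref{lemma:tame}(a) and (c) finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
For $p\nmid n$, Lemma \ref{lemma:BB} and Proposition \ref{prop:chains} show that $H^*(\cM,\Zb)$
has no $p$-torsion. For $n=2$, the components of the fixed locus are the moduli space of stable
bundles of determinant $L$, and pullbacks of $[2]\colon J\to J$ along maps
$\sigma\colon X^{(k)}\to J$ \cite[Section 7]{Hi}. The former has torsion-free cohomology by
\cite[Section 9]{AB}. So do the latter, by Lemma \ref{lemma:sym}(b) applied to $\Ll=[2]_*\Zb$.

Finally, if $H^*(\cM,\Zb)$ has no torsion at a given prime, then the Atiyah--Hirzebruch spectral
sequence degenerates at that prime, and $\KU^*(\cM)$ has no such torsion either.
\end{proof}

\end{document}
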